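\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cE{\mathcal{E}}
\newcommand\map{\mathbf{m}}
\newcommand\tree{\mathbf{t}}
\newcommand\up{\mathsf{u}}
\newcommand\dn{\mathsf{d}}
\newcommand\op{\text{\texttt{[}}}
\newcommand\cl{\text{\texttt{]}}}
\newcommand\A{\mathsf{A}}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\om{\omega}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Reff{\mathrm{R}^{\mathrm{eff}}}
\newcommand\specdim{d_{\mathrm{s}}}
\newcommand\indic[1]{\mathbf{1}_{\{#1\}}}

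\begin{document}

\title{Recurrence of planar maps with arbitrary face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random planar maps whose law depends only on the degrees of the faces, with no restriction on the parity or the size of these degrees. First, we prove that the local limit exists for every sequence of face weights, and also for prescribed face degrees whenever the degree frequencies converge and the vertices have positive density. Second, all these limits are almost surely recurrent. Third, whenever the limit has an infinite face its spectral dimension is $4/3$, with no moment condition. Without an infinite face the spectral dimension may fail to exist.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a planar map we mean a finite connected graph, possibly with loops and multiple edges, drawn on the sphere without crossings. In the Boltzmann model of \cite{MM,Miermont} each face of degree $k$ carries a weight $q_k$. The study of local limits of such maps began with triangulations \cite{AS} and quadrangulations \cite{Krikun}. Bj\"ornberg and Stef\'ansson \cite{BS} treated all weights supported on even degrees. They proved that the map with $n$ edges has a local limit and that the limit is recurrent. In the condensation phase, where an infinite face appears, they showed that the spectral dimension is $4/3$ if a certain offspring distribution has a moment of order $\beta>5/2$, and they suggested that $\beta>1$ should be enough.

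When odd degrees are allowed, Stephenson \cite{Stephenson} proved convergence and recurrence for critical weights, assuming also exponential moments if the conditioning is on the number of edges. Stufler \cite{StuflerQ} gave a quenched version. For prescribed face degrees, Budzinski and Louf \cite{BL} and Budzinski \cite{Budzinski} proved local convergence, in any genus, for bipartite maps whose faces remain finite in the limit.

In this paper we remove the remaining hypotheses from the three theorems of \cite{BS}. We prove local convergence for prescribed face degrees of any parity and size (Theorem~\ref{thm:degrees}), and deduce it for all weights (Theorem~\ref{thm:weights}). We show that every limit is recurrent (Theorem~\ref{thm:rec}). We then prove that the spectral dimension is $4/3$ in the whole condensation phase (Theorem~\ref{thm:spec}), and that outside this phase it need not exist (Theorem~\ref{thm:nospec}).

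\subsection{Planar maps}

Maps are rooted at a corner and considered up to orientation preserving homeomorphism. The root vertex is denoted by $o$, and the number of edges of $\map$ by $|\map|$. Let $B_r(\map)$ be the rooted submap spanned by the vertices within distance $r$ of $o$. Local convergence \cite{BenSch} means convergence in law of $B_r$ for every $r$, the limit being a locally finite map.

A \emph{degree sequence} with $n$ edges is a sequence $f=(f_k)_{k\ge1}$ of non-negative integers with $\sum_k kf_k=2n$. Let $\cM(f)$ be the set of maps with $f_k$ faces of degree $k$ for each $k$. Such maps have $F=\sum_kf_k$ faces and $V=n+2-F$ vertices. The set
\[
\Phi=\Big\{\ph=(\ph_k)_{k\ge1}:\ \ph_k\ge0,\ \sum_k k\ph_k\le2\Big\}
\]
is compact for pointwise convergence. For $\ph\in\Phi$ put
\[
v=v(\ph)=1-\sum_k\ph_k,\qquad \gamma=\gamma(\ph)=2-\sum_kk\ph_k .
\]
The function $v$ is continuous. We call $\ph$ \emph{even} if $\ph_k=0$ for all odd $k$.

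Let $f^n$ be a degree sequence with $n$ edges, for $n$ in some infinite set. We say that $(f^n)$ has \emph{limit} $\ph$ if $f^n_k/n\to\ph_k$ for every $k$. Then $V/n\to v$, and $\gamma/2$ is the asymptotic proportion of corners lying in faces of diverging degree. Every $\ph\in\Phi$ is such a limit: take $\lfloor n\ph_k\rfloor$ faces of each degree $k$, and one further face if needed.

\subsection{Main results}

\begin{theorem}\label{thm:degrees}
For each $\ph\in\Phi$ with $v>0$ there is an infinite random map $M_\ph$ with the following property. If $(f^n)$ has limit $\ph$ and $M_n$ is uniform in $\cM(f^n)$, then $M_n$ converges locally to $M_\ph$. Moreover, for all $r$, $\map$ and $\eps>0$, the proportion of corners of $M_n$ whose $r$-ball is $\map$ lies within $\eps$ of $\P(B_r(M_\ph)=\map)$, except with probability exponentially small in $n$.

Almost surely $M_\ph$ is locally finite and one-ended. It has no infinite face if $\gamma=0$, and exactly one if $\gamma>0$.
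\end{theorem}

The condition $v>0$ is necessary. Indeed $\P(\deg(o)\le j)\le jV/2n$ in $M_n$, so the root degree tends to infinity in probability when $v=0$.

Next let $(q_k)_{k\ge1}$ be non-negative weights, with $q_k>0$ for some $k\ge3$. Give a map the weight $\prod_kq_k^{f_k}$, let $Z_n$ be the total weight of maps with $n$ edges, and let $\mu_n$ be the corresponding probability measure when $Z_n>0$. The phase is determined by a number $\kappa$. If $\limsup q_k^{1/k}=\infty$, set $\kappa=0$. Otherwise consider the system
\begin{equation}\label{eq:RS}
R=1+\sum_kq_kt^k\,[z^{-1}]\Big(z+S+\frac Rz\Big)^{k-1},\qquad
S=\sum_kq_kt^k\,[z^{0}]\Big(z+S+\frac Rz\Big)^{k-1}.
\end{equation}
We will see that there is a largest $t>0$ for which it has a finite non-negative solution. For this $t$, let $\kappa$ be the spectral radius of the Jacobian matrix of the right hand sides at the least solution. If all odd weights vanish then $S=0$, and only the first equation and the variable $R$ are kept.

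\begin{theorem}\label{thm:weights}
For every choice of weights there is a $\ph\in\Phi$ with $v>0$ such that $\mu_n$ converges locally to the law of $M_\ph$, as $n\to\infty$ with $Z_n>0$. We always have $\kappa\le1$, and the limit has an infinite face if and only if $\kappa<1$. For $\kappa=0$ it is the uniform infinite plane tree.
\end{theorem}

Our $q_{2i}$ is called $q_i$ in \cite{BS}, and for even weights our $\kappa$ agrees with theirs. The maps in \cite{BS} are also pointed. This biases $\mu_n$ by $V$, and does not affect the limit since the proof shows that $V/n\to v>0$ in probability.

Simple random walk on a map moves at each step along a uniformly chosen half-edge at its current vertex.

\begin{theorem}\label{thm:rec}
For every $\ph$ with $v>0$ the root degree of $M_\ph$ has an exponential tail, and $M_\ph$ is almost surely recurrent. Consequently, let $M_n$ be any random maps which are uniform conditionally on their degree sequences, with $|M_n|\to\infty$ in probability. Then every subsequential local limit of $(M_n)$ is almost surely recurrent.
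\end{theorem}

The second statement allows weights depending on $n$, and any conditioning on the numbers of vertices, edges and faces.

Let $p(n)$ be the probability that the walk started at $o$ is at $o$ at time $n$. The \emph{spectral dimension} $\specdim$ is the limit of $-2\log p(2n)/\log n$, when this exists.

\begin{theorem}\label{thm:spec}
Let $v>0$. Almost surely, the walk on $M_\ph$ satisfies
\[
p(2n)\le n^{-2/3}\log n
\]
for all large $n$. If $\gamma>0$ then also, almost surely for all large $n$,
\[
p(2n)\ge n^{-2/3}(\log n)^{-6}.
\]
In particular $\specdim=4/3$ almost surely for every choice of weights with $\kappa<1$.
\end{theorem}

The existence of $\specdim$ for $\kappa=1$ was left open in \cite{BS}. In general it fails.

\begin{theorem}\label{thm:nospec}
There are weights supported on even degrees, with $\kappa=1$, whose local limit almost surely satisfies
\[
\liminf_{n\to\infty}\frac{-2\log p(2n)}{\log n}=\frac43,\qquad
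\limsup_{n\to\infty}\frac{-2\log p(2n)}{\log n}\ge\frac85 .
\]
\end{theorem}

We do not determine $\specdim$ when $\gamma=0$ and the face degrees have light tails. The expected value is $2$. See \cite{Lee} for a general upper bound and \cite{GM} for the uniform infinite triangulation.

\subsection{Outline}
Section~\ref{s:words} encodes maps by words and trees. In Section~\ref{s:limit} we prove Theorems~\ref{thm:degrees} and~\ref{thm:weights}. The main point is that an entropy function has a unique maximiser, so that counting up to factors $e^{o(n)}$ suffices and no ratio limit theorem is needed. Section~\ref{s:rec} treats recurrence and Section~\ref{s:spec} the spectral dimension. Three elementary lemmas are proved in the Appendix. Throughout, $c$ and $C$ are positive constants which may depend on $\ph$. In almost sure statements they may be random.

\section{Words and trees}\label{s:words}

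\subsection{Words}\label{ss:words}
Consider words $(W_i)$ in the alphabet $\{\up,\dn,\op,\cl\}$. The \emph{gap} $i$ is the position between $W_i$ and $W_{i+1}$. Its \emph{height} $H_i$ is defined by $H_0=0$ and the rule that the height rises by one across $\up$, falls by one across $\dn$, and is unchanged across brackets. The \emph{depth} of a gap is defined likewise from $\op$ and $\cl$. We match $\up$ with $\dn$, and separately $\op$ with $\cl$, as parentheses. A word is \emph{complete} if all its letters are matched.

Given a map with a spanning tree, walk around the tree from the root corner. Write $\up$ or $\dn$ when following a tree edge for the first or second time, and $\op$ or $\cl$ when crossing another edge for the first or second time. This is Mullin's bijection between maps with $n$ edges and a spanning tree, and complete words of length $2n$ \cite{Mullin,Bernardi}. Letters correspond to half-edges and matched pairs to edges. The half-edge after $i$ around its vertex is $i+1$ if $W_i$ is a bracket, and $i'+1$ if $W_i\in\{\up,\dn\}$ is matched with $W_{i'}$. Gaps correspond to corners, the first and last being identified. Two gaps are at the same vertex if and only if both minimise the height on the interval between them. They are in the same face if and only if both minimise the depth there.

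As in \cite{Sheffield,Chen}, the same rules apply to a complete word indexed by $\ZZ$ such that
\begin{equation}\label{eq:inf}
\inf_{i>0}H_i=\inf_{i<0}H_i=-\infty .
\end{equation}
They give a locally finite map rooted at the gap $0$. In its spanning tree each vertex has a parent and finitely many descendants. Hence the tree, and therefore the map, is one-ended. Each ball about the root is determined by a finite factor of the word, in the sense that every complete word containing this factor has the same ball at the corresponding corner.

The next lemma selects the breadth-first spanning tree. It is proved in the Appendix.

\begin{lemma}\label{lem:bfs}
Every finite map has exactly one spanning tree for which the height changes by $0$ or $-1$ from each $\op$ to the matching $\cl$.
\end{lemma}

We call the resulting word \emph{the word of the map}.

\subsection{Trees}
We use the three \emph{types} $+1,0,-1$, abbreviated $+,0,-$. A \emph{pattern} is a finite, possibly empty, sequence $\om$ of types whose sum $\sigma(\om)$ is $0$ or $-1$. Its type is $\sigma(\om)$, and its degree $k(\om)$ is its length plus one. We write $|\om|_s$ for its number of entries equal to $s$.

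From now on, a \emph{tree} is a finite plane tree with the following kinds of nodes. A \emph{leaf} has type $+$ or $-$ and no children, and its word is $\up$ or $\dn$ respectively. A \emph{face node} carries a pattern $\om$, has type $\sigma(\om)$ and degree $k(\om)$, and has children whose types are listed by $\om$. Its word consists of $\op$, then the words of its children, then $\cl$. The type and the word of a tree are those of its root. The height change across the word of a tree equals its type. These are the blossoming trees of \cite{Schaeffer,BDG02}, in different notation.

The degree sequence of a tree, or of a sequence of trees, counts its face nodes by degree. By Lemma~\ref{lem:bfs}, the words of maps with root face of degree $\ell$ are exactly the concatenations of $\ell$ tree words along which the height is non-negative and ends at $0$. The face nodes are the other faces. We need the following consequence of the Bouttier--Di Francesco--Guitter bijection.

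\begin{theorem}[\cite{BDG04}]\label{thm:bdg}
Fix $\ell\ge1$ and a finitely supported sequence $(g_k)$ of non-negative integers. The following two sets have the same size:
\begin{enumerate}
\item sequences of $\ell$ trees, with types summing to $0$, having in total $g_k$ face nodes of degree $k$ for each $k$;
\item maps with a marked vertex, a root face of degree $\ell$, and $g_k$ other faces of degree $k$ for each $k$.
\end{enumerate}
\end{theorem}

This is the coefficientwise form of the formula $[z^0](z+S+R/z)^\ell$ for the pointed disc function, where $R$ and $S$ are the formal series solving \eqref{eq:RS}. See also \cite[Section~2]{BG} and the appendix of \cite{Budd}.

Let $\cT(f)$ be the set of trees of type $-$ with degree sequence $f$. Such a tree has $V-1$ leaves of type $-$, and its word has length $2n+1$.

\begin{lemma}\label{lem:compare}
Let $V\ge2$. Then $|\cT(f)|\le V|\cM(f)|$. Changing the first letter to $\op$ and appending $\cl$ injects the maps in $\cM(f)$ whose word begins with $\up$ into $\cT(f)$. These maps form at least a fraction $1/2n$ of any subset of $\cM(f)$ which is invariant under rerooting.
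\end{lemma}

\begin{proof}
The reverse operation injects $\cT(f)$ into the sequences of trees with total type $0$, the degree of the root becoming the length $\ell$. Summing Theorem~\ref{thm:bdg} over $\ell$ gives the first claim. The second is clear. For the third, the word begins with $\up$ whenever the first half-edge is not a loop, and a map with $V\ge2$ has an edge which is not a loop.
\end{proof}

\section{The local limit}\label{s:limit}

Fix $\ph\in\Phi$ with $v>0$. We first find the typical frequencies of patterns, then construct an infinite word from them, and then prove convergence.

\subsection{The optimal profile}
Put $e(\om)=|\om|_0-\indic{\sigma(\om)=0}$. In degree $k$ this takes the values $k-2,k-4,\dots$, ending with $0$ or $-1$. A \emph{profile} consists of numbers $m_\om\ge0$, indexed by patterns, and a number $b\in[0,1]$, such that
\begin{equation}\label{eq:profile}
\sum_{k(\om)=k}m_\om=\ph_k\quad(k\ge1),\qquad \sum_\om m_\om e(\om)+\gamma b=0 .
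\end{equation}
Here $b$ stands for the proportion of zeros in very long patterns. Put $a=(1-b)/2$, let $\eta$ be the law on types with $\eta(\pm)=a$ and $\eta(0)=b$, and write $\eta(\om)=\prod_i\eta(\om_i)$. The densities of nodes of the three types are
\[
x_+=v,\qquad x_0=\sum_{\sigma(\om)=0}m_\om,\qquad x_-=v+\sum_{\sigma(\om)=-1}m_\om=1-x_0 .
\]
They satisfy
\begin{equation}\label{eq:balance}
x_s=\sum_\om m_\om|\om|_s+\gamma\eta(s),\qquad s\in\{+,0,-\}.
\end{equation}
For $s=0$ this is \eqref{eq:profile}. The other two cases follow from $\sum_k(k-1)\ph_k+\gamma=1+v$ and $|\om|_--|\om|_+=-\sigma(\om)$.

Put $\pi(\om)=m_\om/x_{\sigma(\om)}$ when $x_{\sigma(\om)}>0$, and $\pi_*=v/x_-$. This defines an offspring law $\pi_-$ for nodes of type $-$, with $\pi_*$ the probability of a leaf, and an offspring law $\pi_0$ for nodes of type $0$. With $\Ent$ denoting Shannon entropy, define
\begin{equation}\label{eq:J}
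\begin{split}
J(m,b)&=x_-\log x_-+x_0\log x_0-\sum_\om m_\om\log\frac{m_\om}{\ph_{k(\om)}}+\gamma\Ent(\eta)\\
&=x_-\Ent(\pi_-)+x_0\Ent(\pi_0)+\gamma\Ent(\eta)+v\log v+\sum_k\ph_k\log\ph_k .
\end{split}
\end{equation}
All sums converge, since $\sum_kk\ph_k<\infty$ and there are at most $3^k$ patterns of degree $k$.

\begin{lemma}\label{lem:max}
The function $J$ has a unique maximiser among profiles, except that $b$ is arbitrary if $\gamma=0$. For a suitable choice of $b$ in that case, the maximiser has the following properties. We have $a>0$. Both $b$ and $x_0$ vanish if $\ph$ is even, and both are positive otherwise. There are $\theta_k\ge0$, positive exactly when $\ph_k>0$, such that
\begin{equation}\label{eq:gibbs}
\pi(\om)=\theta_{k(\om)}\frac{\eta(\om)}{\eta(\sigma(\om))}\qquad\text{whenever }x_{\sigma(\om)}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Under the first constraint in \eqref{eq:profile}, the left side of the second ranges from $-\sum_{k\text{ odd}}\ph_k\le0$ to $\sum_k(k-2)\ph_k+\gamma=2v>0$. By dominated convergence the profiles therefore form a non-empty compact convex set, on which $J$ is continuous.

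By the log-sum inequality, the function $\nu\mapsto|\nu|\Ent(\nu/|\nu|)$ of a finite measure is concave, and it is affine on a segment only if the endpoints are proportional. So for two maximisers the measures $x_-\pi_-$ are proportional. Both give mass $v>0$ to the leaf, so they are equal. The two values of $x_0$ then agree, and so do the proportional measures $x_0\pi_0$. If $\gamma>0$, strict concavity of $\Ent(\eta)$ determines $b$.

Suppose $\ph$ is even. Then \eqref{eq:profile} forces $\gamma b=0$, and $m$ is carried by patterns with $e=0$. In degree $2j$ there are $C_j=\binom{2j-1}{j}$ of these of type $-$, and $jC_j$ of type $0$. Give each the mass $\ph_{2j}/C_j$, and give the leaf the mass $v$. The total mass is $1$ in type $-$ and $\sum_jj\ph_{2j}\le1$ in type $0$. Gibbs' inequality yields
\[
x_-\Ent(\pi_-)+x_0\Ent(\pi_0)\le-v\log v-\sum_j\ph_{2j}\log(\ph_{2j}/C_j).
\]
Equality holds if $x_0=0$ and $m$ is uniform in each degree on the patterns without zeros. This gives \eqref{eq:gibbs} with $b=0$.

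Suppose $\ph$ is not even. Every profile has $x_0>0$, since otherwise by \eqref{eq:balance} only patterns of type $-$ without zeros would occur, and these have even degree. Also $0$ is interior to the range found above. So some profile has $0<b<1$ and $m_\om>0$ whenever $\ph_{k(\om)}>0$. The maximiser has the same properties (the first only if $\gamma>0$). Otherwise the derivative of $J$ towards that profile would be $+\infty$, as $-y\log y$ is concave with infinite slope at $0$.

We may thus use Lagrange multipliers for finitely supported perturbations. Up to terms depending only on the degree, $\partial J/\partial m_\om=-\log\pi(\om)$, while $\partial J/\partial b=-\gamma\log(b/a)$. Hence $\pi(\om)=c_{k(\om)}z^{e(\om)}$ for some $c_k$ and $z>0$, with $b/a=z$ if $\gamma>0$. If $\gamma=0$ we define $b$ by this relation. Then \eqref{eq:gibbs} holds with $\theta_k=c_ka^{2-k}$.
\end{proof}

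From now on $(m,b)$ is this maximiser and $J^*=J(m,b)$. If $b=0$ the type $0$ never occurs, and we omit it.

\subsection{The infinite word}\label{ss:W}
A \emph{random tree of type $s$} is a multi-type Galton--Watson tree with root of type $s$ and offspring laws $\pi_-,\pi_0$, in which nodes of type $+$ are leaves. Let $\A$ be its mean matrix on the types $-$ and $0$. For row vectors indexed by these types, \eqref{eq:balance} reads
\begin{equation}\label{eq:linear}
x=x\A+\gamma\eta .
\end{equation}

Random trees are almost surely finite. If $b=0$ this holds because $\A_{--}\le1$ and $\pi_*>0$. If $b>0$, clusters of nodes of type $0$ are finite, because $\A_{00}\le1$ and $\pi_0$ charges a pattern without zeros. Contracting these clusters leaves a Galton--Watson tree of nodes of type $-$. It has $\pi_*>0$, and by \eqref{eq:linear} its mean is
\[
\A_{--}+\sum_{j\ge0}\A_{-0}\A_{00}^j\A_{0-}\le\A_{--}+\frac{x_0}{x_-}\A_{0-}\le1 .
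\]

We now grow an infinite tree from a marked node towards its ancestors, in the manner of \cite{Aldous,Janson,StuflerR}. The marked node $y_0$ is a leaf of each of the two types with probability $v/2$, and a face node with pattern $\om$ with probability $m_\om$. Given that $y_g$ has type $s$, its parent $y_{g+1}$ is chosen as follows.
\begin{itemize}
\item For each $\om$ and each $i$ with $\om_i=s$, with probability $m_\om/x_s$ it is a face node with pattern $\om$ and $y_g$ is its $i$th child.
\item With probability $\gamma\eta(s)/x_s$ it is the \emph{infinite node}. This node has no parent, and its children are ordered like $\ZZ$. Those other than $y_g$ have independent types with law $\eta$.
\end{itemize}
These probabilities sum to one by \eqref{eq:balance}. We call $y_0,y_1,\dots$ the \emph{spine}. It is infinite if $\gamma=0$, and almost surely ends at the infinite node if $\gamma>0$. All children of spine nodes which are not on the spine receive independent random trees of the appropriate types.

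Reading this tree gives a word $W=(W_i)_{i\in\ZZ}$, the infinite node contributing no brackets. We index it so that $W_1$ is the letter of $y_0$ if $y_0$ is a leaf, and a uniformly chosen one of its two brackets otherwise. All brackets of $W$ are matched.

\subsection{Convergence of words}

\begin{proposition}\label{prop:words}
The word $W$ is stationary. Let $(f^n)$ have limit $\ph$, let $w$ be a word of length $j$, let $\om$ be a pattern and let $\eps>0$. In a uniform tree from $\cT(f^n)$, let $N_w$ count the occurrences of $w$ in its word and $N_\om$ the nodes with pattern $\om$. Then, except with probability exponentially small in $n$,
\[
\big|N_w/2n-\P(W_1\cdots W_j=w)\big|\le\eps\qquad\text{and}\qquad|N_\om/n-m_\om|\le\eps .
\]
\end{proposition}

List the degrees in $f$ as $k_1,\dots,k_F$, and label the face nodes so that node $i$ has degree $k_i$. All trees in $\cT(f)$ have the same number of labellings, so we may count labelled trees. An \emph{assignment} is a choice of a pattern $\om^i$ of degree $k_i$ for each $i$. Let $Y$ be the number of these patterns of type $0$, and $X=n+1-Y$. The assignment is \emph{balanced} if $\sum_ie(\om^i)=0$. This holds for the assignment of any tree, and it implies that there are $Y$ entries $0$ and $X-1$ entries $-$. It is \emph{proper} if moreover $Y=0$ or some pattern of type $-$ contains a zero.

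A balanced assignment arises from at most
\begin{equation}\label{eq:count}
X!\,Y!/(V-1)!
\end{equation}
labelled trees. Indeed, this is the number of ways to attach the nodes of type $0$ to the zeros, and the $X$ nodes of type $-$ (of which $V-1$ are unlabelled leaves) to the entries $-$ and to one extra slot for the root.

A proper assignment arises from at least $(n+1)^{-2}$ times the number \eqref{eq:count}. To see this, recall from the cycle lemma that there are $r(N-1)!$ ordered forests of $r$ plane trees on $N$ labelled nodes with prescribed outdegrees summing to $N-r$. If $Y>0$, apply this to the nodes of type $0$, with $r\ge1$ the number of zeros in patterns of type $-$. Merge each resulting cluster into its parent, and apply the formula with $r=1$ to the nodes of type $-$. This gives $r(Y-1)!(X-1)!/(V-1)!$ trees, the factor $r(Y-1)!$ being absent if $Y=0$.

The following lemma is proved in the Appendix.

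\begin{lemma}\label{lem:repair}
Let $V\ge2$. By changing at most $|\sum_ie(\om^i)|+1$ entries, any assignment can be turned into a balanced one such that either it is proper, or all $k_i$ are even and it becomes proper after changing one entry in each pattern of type $0$. In particular $\cT(f)$ and $\cM(f)$ are non-empty.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Choose $K=K_n\to\infty$ so slowly that $K\le\log\log n$ and $\sum_{k\le K}k|f_k^n-n\ph_k|=o(n)$. Call a face node \emph{small} if its degree is at most $K$, and \emph{large} otherwise. There are $o(n)$ large nodes, and they have $\gamma n+o(n)$ entries in total. The small nodes of degree above $k_0$ have total degree at most $n\sum_{k>k_0}k\ph_k+o(n)$, which justifies the passages to the limit in sums below. Put $\Lambda_n=(n+1)!/(V-1)!$. If $Y/n\to y$, then \eqref{eq:count} equals
\begin{equation}\label{eq:stirling}
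\Lambda_n\exp\big(ny\log y+n(1-y)\log(1-y)+o(n)\big).
\end{equation}

\emph{Step 1: there are at least $\Lambda_ne^{nJ^*+o(n)}$ labelled trees.}
For each $k\le K$, give the pattern $\om$ to $f_k^nm_\om/\ph_k+O(1)$ of the nodes of degree $k$ (arbitrarily if $\ph_k=0$). By Stirling's formula the number of ways to do so is
\[
\exp\Big(-n\sum_\om m_\om\log(m_\om/\ph_{k(\om)})+o(n)\Big).
\]
Fill the large nodes with independent entries of law $\eta$. With probability tending to one, each type $s$ is used $\gamma\eta(s)n+o(n)$ times, and the absolute values of the sums within the large nodes add up to at most $nK^{-1/4}$. The latter holds because the expectation is at most $\sum_{k_i>K}\sqrt{k_i}\le2n/\sqrt K$. Each such filling has probability $e^{-n\gamma\Ent(\eta)+o(n)}$, so there are $e^{n\gamma\Ent(\eta)+o(n)}$ of them.

Changing $o(n)$ entries turns the large sequences into patterns, and then $\sum_ie(\om^i)=o(n)$ by \eqref{eq:profile}. By Lemma~\ref{lem:repair}, $o(n)$ further changes give a proper assignment. Here the second alternative of the lemma can occur for large $n$ only if $\ph$ is even, and then $Y=o(n)$ since $x_0=0$. Each resulting assignment has $Y=x_0n+o(n)$ and is obtained at most $e^{o(n)}$ times. The claim follows from \eqref{eq:stirling} and \eqref{eq:J}.

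\emph{Step 2: classes.}
The \emph{class} of a labelled tree records the numbers $N_\om$ for small patterns, the type of each large node, and the total number $L_s$ of entries of each type $s$ in large nodes. There are $e^{o(n)}$ classes. A \emph{configuration} in a class consists of a distribution of the recorded patterns among the small nodes, an arbitrary arrangement of the recorded entries in the large nodes, and an attachment as in \eqref{eq:count}. We require neither that the entries of a large node sum to its type nor that the result be connected. Every labelled tree of the class is a configuration.

Take a sequence of non-empty classes. Along a subsequence, $N_\om/n\to m'_\om$ for all $\om$ and $L_0/n\to\gamma b'$. Then $(m',b')$ is a profile. Since $L_+-L_-=o(n)$, Stirling's formula shows that the number of configurations is
\begin{equation}\label{eq:config}
\Lambda_ne^{nJ(m',b')+o(n)} .
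\end{equation}

\emph{Step 3: local statistics.}
Suppose that $(m',b')$ is the maximiser, and take a uniform configuration. The rules for reading a tree still define the successor of each letter, and they split the $2n+1$ letters into a path and some cycles. So $N_w$ is still defined. By symmetry we may fix the patterns of the small nodes. The configuration is then given by three independent uniform permutations: one places the entries in the large nodes, and two attach the nodes of types $-$ and $0$. A transposition in any of them changes a bounded number of successors, and so changes $N_w$ by $O(j)$. Azuma's inequality gives
\begin{equation}\label{eq:azuma}
\P(|N_w-\E N_w|>\eps n)\le2e^{-cn},\qquad c=c(\eps,j).
\end{equation}

Now reveal the letters within a bounded distance of a uniform letter. This takes a bounded number of draws without replacement. The node of the chosen letter has asymptotically the law of $y_0$. The node attached to an entry $s$ is a uniform unused node of type $s$, so its offspring has asymptotic law $\pi_s$. The entry to which a node of type $s$ is attached is a uniform unused entry $s$. Asymptotically it is the $i$th entry of a pattern $\om$ with probability $m_\om/x_s$, and lies in a large node with probability $\gamma\eta(s)/x_s$. In the last case it is far from the ends of that node with high probability, and its neighbours are asymptotically independent with law $\eta$. The probability of meeting an already revealed node tends to $0$.

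These are the rules of Section~\ref{ss:W}. So the word around a uniform letter converges in law to $W$, and $\E N_w/2n\to\P(W_1\cdots W_j=w)$.

\emph{Step 4: conclusion.}
Suppose the exceptional probability in the proposition is $e^{o(n)}$ along a subsequence. By Step~1, some class then contains $\Lambda_ne^{nJ^*+o(n)}$ exceptional trees. By \eqref{eq:config} and Lemma~\ref{lem:max}, these classes converge to the maximiser. So $N_\om/n\to m_\om$ in them, and by Step~3 only an exponentially small fraction of their configurations is exceptional. This is a contradiction.

Steps~1 and~2 also show that classes converging to the maximiser exist. The successor of a uniform letter is uniform up to an error $O(1/n)$, so Step~3 shows that $W$ is stationary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degrees}}
Proposition~\ref{prop:degree} below, whose proof uses only the construction of $W$ and its stationarity, shows that $W$ is almost surely complete and satisfies \eqref{eq:inf}. Let $M_\ph$ be the map it encodes. By Section~\ref{ss:words} it is locally finite and one-ended. Its faces are the face nodes, together with the infinite node if $\gamma>0$.

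Fix $r$ and $\eps$. Choose $j$ so that $W_{-j}\cdots W_j$ determines $B_r(M_\ph)$ with probability at least $1-\eps/3$. If the frequencies of all factors of length $2j+1$ in the word of a finite map are close enough to their probabilities under $W$, then the frequency of each $r$-ball is within $\eps$ of its probability under $M_\ph$. The set of maps for which this last property fails is invariant under rerooting. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:words} it has probability at most $2nVe^{-cn}$. Since the law of $M_n$ is invariant under uniform rerooting, local convergence follows by taking expectations. \qed

\subsection{Proof of Theorem~\ref{thm:weights}}\label{ss:weights}
By Theorem~\ref{thm:degrees} it suffices to show that, under $\mu_n$, $(f_k/n)_k$ converges in probability to a deterministic $\ph$ with $v>0$, and to decide when $\gamma>0$.

First let $\limsup q_k^{1/k}=\infty$. Fix $\eps>0$ and $k$ with $q_k>0$. If $f_k\ge\eps n$, replace $jK$ faces of degree $k$ by $jk$ faces of degree $K>k$, where $j=\lfloor\eps n/K\rfloor$. This increases $V$, so by Lemma~\ref{lem:repair} some map has the new degree sequence. The weight is multiplied by $(q_K^{1/K}/q_k^{1/k})^{jkK}$, which exceeds $32^n$ for a suitable fixed $K$ and all large $n$. There are at most $16^n$ maps with $n$ edges, so $\mu_n(f_k\ge\eps n)\le2^{-n}$. Thus $\ph=0$. The word $W$ then consists of independent uniform letters $\up,\dn$, and it encodes the uniform infinite plane tree.

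Now let $\limsup q_k^{1/k}<\infty$, and fix $k\ge3$ with $q_k>0$. Let $r_n$ be the total weight of trees of type $-$ of \emph{size} $n$, meaning that the degrees sum to $2n$. Then $r_n\le C^n$, and $r_n\le(n+1)Z_n$ by Lemma~\ref{lem:compare}. Grafting one tree on the first leaf of type $-$ of another shows that $r_{n+n'}\ge r_nr_{n'}$. By Fekete's lemma, $r_n^{1/n}$ has a finite positive limit along the multiples of $d=\gcd\{n:r_n>0\}$. If $Z_n>0$, then adding two or four faces of degree $k$ and using Lemma~\ref{lem:repair} gives $r_{n+k},r_{n+2k}>0$, so $d$ divides $n$. Replacing each $q_i$ by $q_it^i$ does not change $\mu_n$. We may therefore assume that
\begin{equation}\label{eq:subexp}
r_n=e^{o(n)}\qquad\text{along }\{n:Z_n>0\}.
\end{equation}

The total weights $R$ and $S$ of the trees of types $-$ and $0$, for the weights $q_it^i$, form the least solution of \eqref{eq:RS} in $[0,\infty]^2$. By \eqref{eq:subexp}, $R$ is finite for $t<1$ and infinite for $t>1$. If all odd weights vanish then $S=0$ and $R\ge q_kt^kR^{k/2}$. Otherwise $S>0$, $R\ge q_kt^kRS^{k-2}$ and $S\ge q_kt^kRS^{k-3}$. In both cases $R$ and $S$ stay bounded as $t\uparrow1$, so they are finite at $t=1$. With these values, define offspring laws by
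\[
\hat\pi_*=1/R,\qquad
\hat\pi(\om)=q_{k(\om)}R^{|\om|_-}S^{|\om|_0}\times
\begin{cases}1/R,&\sigma(\om)=-1,\\1/S,&\sigma(\om)=0,\end{cases}
\]
omitting type $0$ if $S=0$. The Galton--Watson tree of type $-$ gives each finite tree a probability equal to its weight divided by $R$, and similarly for type $0$. The mean matrix is irreducible and conjugate to the Jacobian matrix of \eqref{eq:RS}, so its spectral radius is $\kappa$.

A tree of type $-$ and size $n$ has $N_-+N_0=n+1$, where $N_s$ is its number of nodes of type $s$. Call it \emph{typical} if $|N_\om-N_{\sigma(\om)}\hat\pi(\om)|\le\eps_nn$ for all $\om$ of degree at most $1/\eps_n$, and likewise for leaves of type $-$. Generate the Galton--Watson tree from one independent sequence of offspring for each type. Hoeffding's inequality and \eqref{eq:subexp} show that, if $\eps_n\to0$ slowly enough, the atypical trees of size $n$ have total weight at most $n^{-3}r_n$.

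Call $f$ \emph{good} if $V\ge2$ and at least half of $\cT(f)$ is typical. By Lemma~\ref{lem:compare}, the maps with $V\ge2$ whose degree sequence is not good have total weight at most $4n^{-2}r_n=o(Z_n)$. The word of a map with $V=1$ consists of brackets. Its first tree, and the rest enclosed in a new pair of brackets, are two trees with $n+1$ nodes in all, every one of type $0$. If $S>0$ then $\hat\pi(-,+,0,\dots,0)>0$ in degree $k$. So these maps have total weight at most $S^2e^{-cn}=o(Z_n)$. Thus $f$ is good with $\mu_n$-probability tending to one.

It remains to identify any subsequential limit $\ph$ of good sequences. In a typical tree $N_-\ge cN_0-o(n)$, by the pattern just mentioned, so $N_-\ge c'n$. Also $V=N_-/R+o(n)$. Hence $v>0$, and Proposition~\ref{prop:words} applies. Comparing it with typicality gives $m_\om=x_{\sigma(\om)}\hat\pi(\om)$ and $v=x_-\hat\pi_*$. If $S=0$ then $b=0$. If $S>0$, the pattern $(-,0,\dots,0)$ and \eqref{eq:balance} give $x_0>0$. Comparing $(0,\dots,0)$ with $(-,+,0,\dots,0)$ in \eqref{eq:gibbs} then gives $b/a=S/\sqrt R$. So $\pi=\hat\pi$, $\A$ and $\eta$ are determined by the weights.

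Since $x$ is positive, \eqref{eq:linear} implies $\kappa\le1$. If $\kappa=1$, multiplying \eqref{eq:linear} by the positive right eigenvector of $\A$ gives $\gamma=0$, and $x$ is the left eigenvector with $x_-+x_0=1$. If $\kappa<1$ then $x=\gamma\eta(I-\A)^{-1}$, and the same normalisation determines $\gamma>0$. In both cases $x$, and hence $m$ and $\ph$, are determined. Compactness of $\Phi$ completes the proof. \qed

\section{Recurrence}\label{s:rec}

Like \cite{BS} and \cite{Stephenson}, we use the criterion of Gurel-Gurevich and Nachmias.

\begin{theorem}[\cite{GGN}]\label{thm:ggn}
Let $(G,o)$ be a local limit of finite random planar graphs, each rooted at a vertex chosen proportionally to its degree. If $\deg(o)$ has an exponential tail, then $G$ is almost surely recurrent.
\end{theorem}

Loops and multiple edges cause no difficulty, as one may subdivide each edge into three.

\subsection{Bound on the degrees}
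The degree bound in \cite{BS} rests on repeated attempts to shield the root vertex by a lower label. We apply the same idea to the word.

\begin{proposition}\label{prop:degree}
Almost surely $W$ is complete and satisfies \eqref{eq:inf}. The root degree of the map it encodes has an exponential tail.
\end{proposition}

\begin{proof}
Let $\tau=\inf\{i>0:H_i=-1\}\le\infty$ and $N=\#\{0\le i<\tau:H_i=0\}$. We first show that $N$ has an exponential tail.

Suppose that $\ph_k>0$ for some $k\ge3$. Read $W$ from $W_1$ onwards. Reveal the offspring of a node off the spine when entering it, and the parent of a spine node when leaving it. The following events, occurring at gaps $1\le i<\tau$, are called \emph{trials}:
\begin{enumerate}
\item entering a node off the spine, of type $-$ or $0$, at height $0$;
\item entering a node off the spine, of type $-$, at height $1$;
\item leaving a face node of the spine at height $0$.
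\end{enumerate}
A gap $2\le i<\tau$ of height $0$ is preceded by $\dn$, $\op$ or $\cl$, and the node of this letter gives rise to a trial. So $N$ is at most $2$ plus twice the number of trials.

We claim that at each trial, given the past, the height reaches $-1$ within four letters with probability at least some $\delta>0$. All patterns used below have degree $k$ and positive probability by \eqref{eq:gibbs}. In case (1), a node of type $-$ may be a leaf, and a node of type $0$ may have pattern $(-,+,0,\dots,0)$ with a leaf as first child. In case (2), the node may have a pattern beginning with $(-,-)$ if $b=0$, or with $(-,0)$ if $b>0$, and a leaf as first child. This leads to case (1). In case (3), the node may be the first child in one of these same patterns if its type is $-$, or in $(0,-,0,\dots,0)$ if its type is $0$. This also leads to case (1), and the claim follows. There are at most two trials per gap, so the number of trials has an exponential tail.

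Suppose instead that $\ph_k=0$ for all $k\ge3$. Then $\gamma\ge2v>0$, and $W$ is a concatenation of blocks of the forms $\up$, $\op^j\dn\,\cl^j$ and $\op^j\cl^j$. The length of the block containing $W_1$ has an exponential tail. The later blocks have independent types with law $\eta$, and given the types their lengths are independent with exponential tails. A later block contributes to $N$ only if it starts or ends at height $0$. Each block starting at height $0$ has type $-$ with probability $a>0$, and then no further block contributes. So again $N$ has an exponential tail.

Next we show that $\tau<\infty$. By the ergodic theorem, $H_i/i$ has almost surely the same limit as $i\to\infty$ and as $i\to-\infty$. This limit is $0$. Indeed, if $\gamma=0$ the height changes by at most one across the word of each spine node, and if $\gamma>0$ the heights at the gaps of the infinite node perform a centred random walk. Suppose $\P(\tau=\infty)>0$. Since $N<\infty$, with positive probability there is a gap which is strictly lower than all later gaps. By the ergodic theorem such gaps have positive density with positive probability. Their heights strictly increase, which contradicts $H_i/i\to0$.

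By stationarity, $\inf_{i>0}H_i=-\infty$ and every $\up$ is matched. Stationarity also gives
\[
\P(W_1\text{ is a matched }\dn)=\P(W_1=\up)=v/2=\P(W_1=\dn).
\]
So every $\dn$ is matched. Applied at the first passage times to $-1,-2,\dots$, this gives $\inf_{i<0}H_i=-\infty$. Finally, $N$ is the rank of the root corner among the corners of $o$, counted from the right. By stationarity it is uniform on $\{1,\dots,\deg(o)\}$ given $\deg(o)$. Hence $\P(\deg(o)\ge2j)\le2\P(N\ge j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The root corner of a uniform map in $\cM(f)$ is uniform, so its root vertex is chosen proportionally to degree. The first statement now follows from Theorems~\ref{thm:degrees} and~\ref{thm:ggn} and Proposition~\ref{prop:degree}.

For the second, pass to a further subsequence along which the degree frequencies converge in law to a random $\ph\in\Phi$. By Skorokhod's theorem we may assume that they converge almost surely. The root degree is tight, so $v(\ph)>0$ almost surely. By Theorem~\ref{thm:degrees} the limit is a mixture of the maps $M_\ph$.
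\end{proof}

\section{The spectral dimension}\label{s:spec}

The upper bound on $p(2n)$ will follow from a bound on the fluctuations of $H$. For the lower bound we show that, when $\gamma>0$, the map is a chain of independent finite pieces joined at cut vertices. This replaces the projection of long edges in \cite{BS}, which is where the condition $\beta>5/2$ arose.

\subsection{Resistance and volume}
Let $\Reff$ be the effective resistance for unit edge conductances, and for $T\ge2$ put
\[
\Gamma(T)=\frac1{\deg(o)}\sum_{n\ge0}(1-1/T)^np(n).
\]
The following is a form of the standard relation between resistance, volume and return probabilities, see e.g.\ \cite{KM}. A proof is in the Appendix.

\begin{lemma}\label{lem:green}
Let $U$ be a finite set of vertices within distance $\rho\ge1$ of $o$, with total degree $\deg(U)$. Let $A$ be a finite subgraph containing $o$ which meets the rest of the graph only in a vertex $z\ne o$. Then
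\begin{equation}\label{eq:green}
\Gamma(T)\le\max\Big\{\frac{4T}{\deg(U)},8\rho\Big\},\qquad
\frac1{\Gamma(T)}\le\frac1{\Reff(o,z)}+\frac{2|A|}T .
\end{equation}
Moreover, for all integers $n\ge2$,
\begin{equation}\label{eq:tauber}
\frac{\Gamma(T)-16\Gamma(n)}T\le\frac{p(2n)}{\deg(o)}\le\frac{16\Gamma(n)}n .
\end{equation}
\end{lemma}

\subsection{Bounds on the height}
The next proof uses invariance under reordering of children to centre the height increments. This device appears for non-bipartite mobiles in \cite{ABA}.

\begin{lemma}\label{lem:height}
Almost surely $\max_{0\le i\le t}|H_i|\le C\sqrt t\log t$ for all $t\ge2$. If $\ph$ is even and finitely supported and $\gamma=0$, the bound may be replaced by $Ct^{1/4}(\log t)^2$.
\end{lemma}

\begin{proof}
Call a gap $j$ \emph{visible} from a gap $i$ if $j$ minimises the depth on the interval between them. We claim that for $u,\lambda\ge1$ the first $u$ gaps visible from $0$ on either side all have $|H|\le\lambda\sqrt u$, except with probability $Cue^{-c\lambda^2}$.

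Consider the right side. The first visible gap comes just after the word of $y_0$, and has $|H|\le1$. To pass from one visible gap to the next, we either cross the closing bracket of a spine node or add to the height the next entry to the right of the spine in $y_1,y_2,\dots$.

Condition first on the types $s_g$ of the spine nodes and on the multisets of entries of their patterns. By \eqref{eq:gibbs}, the positions of $y_{g-1}$ among the children of the face nodes $y_g$ are independent and uniform. Let $U_g$ be the proportion of the siblings of $y_{g-1}$ lying to its right, with $U_g=1/2$ if there are none. Thus $U_g$ has mean $1/2$.

Condition next on these positions. The remaining entries are then in independent uniform orders, and those of the infinite node are independent and centred. Hoeffding's bound on moment generating functions holds also for sampling without replacement \cite[Theorem~4]{Hoeffding}. So each of the first $u$ heights is within $\lambda\sqrt u/2$ of its conditional mean, except with probability $2e^{-c\lambda^2}$. The siblings of $y_{g-1}$ have total type $s_g-s_{g-1}$. Hence, up to a bounded error, this conditional mean equals
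\[
\sum_{g=1}^G(s_g-s_{g-1})U_g=\frac{s_G-s_0}2+\sum_{g=1}^G(s_g-s_{g-1})\Big(U_g-\frac12\Big)
\]
for some $G\le u$. Hoeffding's inequality under the first conditioning, and a union bound over $G$, prove the claim on the right. The left side is the same, except that we may first cross the entries of $y_0$. These are in uniform order and sum to $0$ or $-1$, so they add a bounded term to the conditional mean.

For $0\le i\le t$, a gap of minimal depth in $[0,i]$ is visible from both $0$ and $i$. By stationarity we may apply the claim at each of the gaps $0,\dots,t$, with $u=t$ and $\lambda=\log t$. The Borel--Cantelli lemma gives the first bound.

In the second case, a random tree of type $-$ is critical with finite positive variance. It therefore has more than $t$ nodes with probability at least $ct^{-1/2}$. The steps of the spine after the first are independent and identically distributed, and each has a fixed positive probability of creating such a tree on a given side. So, except with probability $Ce^{-c(\log t)^2}$, at most $C\sqrt t(\log t)^2$ gaps of $[-t,t]$ are visible from $0$. We conclude as before with this value of $u$.
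\end{proof}

The vertices carrying the gaps $1,\dots,t$ have total degree at least $t$. Along the spanning tree they are within distance $3\max_{0\le i\le t}|H_i|$ of $o$. Taking $t=\lceil(T/\log T)^{2/3}\rceil$ in \eqref{eq:green} gives, almost surely,
\begin{equation}\label{eq:upper}
\Gamma(T)\le CT^{1/3}(\log T)^{2/3}.
\end{equation}
By \eqref{eq:tauber} this proves the upper bound in Theorem~\ref{thm:spec}. In the second case of Lemma~\ref{lem:height}, taking $t=\lceil T^{4/5}\rceil$ gives almost surely
\begin{equation}\label{eq:bounded}
p(2n)\le Cn^{-4/5}(\log n)^2\qquad(n\ge2).
\end{equation}

\subsection{Decomposition along the infinite face}
In this subsection $\gamma>0$. We use the classical decomposition of a map into pieces with simple boundary. Its Galton--Watson description was developed for bipartite Boltzmann maps by Richier \cite{Richier}, and for half-planar quadrangulations by Baur and Richier \cite{BR}. See \cite{Archer} for random walks on related decorated trees. We derive what we need directly from $W$.

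\begin{proposition}\label{prop:chain}
Let $\gamma>0$. Almost surely there are finite subgraphs $A_j$ increasing to $M_\ph$, each meeting the rest of the map in a single vertex $z_j$, such that for all large $j$
\[
\Reff(o,z_j)\ge cj\qquad\text{and}\qquad|A_j|\le j^2(\log j)^3 .
\]
\end{proposition}

Let $(\tree_i)_{i\in\ZZ}$ be independent random trees whose types have law $\eta$. The word $W$ is obtained from the concatenation of their words by replacing $\tree_1$ with an independent tree, whose law is absolutely continuous with respect to that of $\tree_1$, and placing the origin in it. Conversely, every possible value of $\tree_1$ has positive probability for this tree. The proposition does not depend on the choice of root, so we may work with the map encoded by $(\tree_i)$.

Iterating \eqref{eq:linear} gives $\gamma\sum_{g\ge0}\eta\A^g\le x$. A tree has at most one more letter $\up$ than letters $\dn$. Hence
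\begin{equation}\label{eq:mean}
\text{the word of $\tree_1$ has finite mean length.}
\end{equation}
This is the only integrability we use.

Let $c_i$ be the gap between $\tree_i$ and $\tree_{i+1}$. These are the corners of the infinite face. Call $[i,j]$ \emph{closed} if $c_i$ and $c_j$ are at the same vertex. This happens exactly when $\tree_{i+1},\dots,\tree_j$ spell the word of a finite map, which we call the \emph{content} of $[i,j]$. It meets the rest of the infinite map only in its root vertex.

Let $\ell(\map)$ be the degree of the root face of $\map$. We include the map $\dagger$ with one vertex and no edges, for which $\ell=0$. By \eqref{eq:gibbs}, the probability that $\tree_1$ equals a given tree is a product of a factor $\theta_k$ for each face node of degree $k$, a factor $a$ for each $\up$, and a factor $a\pi_*$ for each $\dn$. So a given interval of length $\ell(\map)$ is closed with content $\map$ with probability
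\begin{equation}\label{eq:w}
w(\map)=(a^2\pi_*)^{V(\map)-1}\prod_{\text{non-root faces }h}\theta_{\deg(h)} .
\end{equation}
This weight is multiplicative when maps are glued at a vertex of their root faces. Put $w_\ell=\sum_{\ell(\map)=\ell}w(\map)$ and $Z=\sum_{\ell\ge0}w_\ell$.

\begin{lemma}\label{lem:perimeter}
We have $Z<\infty$, and $w_\ell\ge c\ell^{-3/2}$ for even $\ell\ge2$.
\end{lemma}

\begin{proof}
The sum $Z$ is the expected number of closed intervals $[0,\ell]$. After each of them the next tree is the leaf $\dn$ with probability $a\pi_*$, and then there are no more. So $Z\le1/(a\pi_*)$.

Let $\Sigma_\ell$ be the total type of $\tree_1,\dots,\tree_\ell$, and $Q_\ell$ their number of letters $\up$. Theorem~\ref{thm:bdg} and Jensen's inequality give
\[
w_\ell=\E\Big[\frac{\indic{\Sigma_\ell=0}}{1+Q_\ell}\Big]\ge\frac{\P(\Sigma_\ell=0)}{1+\E[Q_\ell\mid\Sigma_\ell=0]} .
\]
The numerator is at least $c\ell^{-1/2}$ for even $\ell$. Conditioning on the types and using \eqref{eq:mean} shows that the denominator is at most $C\ell$.
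\end{proof}

A \emph{disc} is a map other than $\dagger$ in which the corners of the root face are at distinct vertices. A single edge is a disc with $\ell=2$. Cutting a map at the repeated vertices of its root face splits it into discs. In particular, each $\map\ne\dagger$ consists in a unique way of the disc $D$ containing the first side of its root face, and $\ell(D)$ arbitrary maps inserted in the root face corners of $D$. Thus $Z=1+\sum_Dw(D)Z^{\ell(D)}$, and
\[
\nu(D)=w(D)Z^{\ell(D)-1},\qquad\nu(\dagger)=1/Z
\]
defines a probability measure. Let $\mathbf M$ be a random map with law $w/Z$. Iterating the decomposition shows that $\mathbf M$ is described by a Galton--Watson tree in which each individual carries an independent $D$ with law $\nu$ and has $\ell(D)$ children. The total progeny is $N=1+\ell(\mathbf M)$.

\begin{lemma}\label{lem:critical}
We have $\E_\nu[\ell]=1$ and $\E_\nu[\ell^2]<\infty$.
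\end{lemma}

\begin{proof}
Let $G(y)=\E_\nu[y^\ell]$ and $y=\E[s^N]$, so that $y=sG(y)$. As $s\uparrow1$, $y$ increases continuously to $1$. Lemma~\ref{lem:perimeter} gives $\P(N>t)\ge ct^{-1/2}$, and hence $1-y\ge c\sqrt{1-s}$. For $s\ge1/2$ we obtain
\[
0\le G(y)-y=y(1-s)/s\le C(1-y)^2 .
\]
It follows that $G'(1)=1$ and $G''(1)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Call a closed interval $[i,j]$ with $i<j$ \emph{prime} if no $c_l$ with $i<l<j$ is at the same vertex as $c_i$. Its content is a disc with a map inserted in each corner of the root face except the root corner. Prime intervals with overlapping interiors are nested, and if distinct they share no endpoint. So those containing $[0,1]$ form a sequence $I_1\subset I_2\subset\cdots$, which could a priori be finite or empty. Let $A_j$ be the content of $I_j$, and $z_j$ its root vertex.

\emph{The law of the chain.}
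The map $A_1$, with the side $[0,1]$ marked, consists of a disc $D_1$ with a marked side of its root face, and $\ell(D_1)-1$ inserted maps. For $j\ge2$, the map $A_j$ consists of $A_{j-1}$ and a \emph{bead}. The bead has a disc $D_j$ with a marked non-root corner of its root face, at which $A_{j-1}$ is attached. It also has $\ell(D_j)$ further maps: one on each side of $A_{j-1}$, and one in each of the other $\ell(D_j)-2$ non-root corners.

Conversely, any such data for the first $j$ steps specify an interval and its content. They occur exactly when that interval is closed with that content. By \eqref{eq:w}, their probability is the product of the weights of the pieces. By Lemma~\ref{lem:critical}, the total weights of the choices for $A_1$ and for a bead are
\[
\sum_D\ell(D)w(D)Z^{\ell(D)-1}=\E_\nu[\ell]=1
\]
and
\[
\sum_D(\ell(D)-1)w(D)Z^{\ell(D)}=Z\big(\E_\nu[\ell-1]+\nu(\dagger)\big)=1 .
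\]
Hence all the $I_j$ exist almost surely, they exhaust $\ZZ$, and the beads are independent and identically distributed. The disc $D_1$ has law $\ell(D)\nu(D)$. For $j\ge2$ the disc $D_j$ has law $Z(\ell(D)-1)\nu(D)$, and given $D_j$ the further maps of the bead are independent copies of $\mathbf M$.

\emph{Resistance.}
The vertices $z_{j-1}$ and $z_j$ are distinct vertices of $D_j$. By the series law, $\Reff(z_1,z_j)$ is a sum of $j-1$ independent and identically distributed positive variables. The law of large numbers gives $\Reff(o,z_j)\ge cj$ for large $j$.

\emph{Volume.}
We first show that $\E_\nu|D|<\infty$. Each edge of the infinite map lies in exactly one of its discs. For each letter of $\tree_i$, let $D$ be the disc containing its edge, and let $i$ send mass $1/\ell(D)$ to each of the $\ell(D)$ indices $l$ such that $[l-1,l]$ is a side of $D$. The index $1$ sends out the length of the word of $\tree_1$, and receives $2|D_1|/\ell(D_1)$. By shift invariance these have the same mean. So $\E_\nu|D|=\E[|D_1|/\ell(D_1)]$ is finite by \eqref{eq:mean}.

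By Lemma~\ref{lem:critical} the tree of $\mathbf M$ is critical with finite positive variance, so $\P(N>t)\le Ct^{-1/2}$. Revealing its discs one at a time and using Wald's identity, we get for integers $t\ge1$
\[
\E[|\mathbf M|\wedge t]\le t\,\P(N>t)+\E_\nu|D|\;\E[N\wedge t]\le C\sqrt t .
\]
The Cauchy--Schwarz and Markov inequalities give
\[
\P(|D_2|>t)\le Z\,\E_\nu[\ell\,\indic{|D|>t}]\le Z\big(\E_\nu[\ell^2]\;\E_\nu|D|\big)^{1/2}t^{-1/2}.
\]
Also $\E\,\ell(D_2)\le Z\,\E_\nu[\ell^2]<\infty$. So the number $\xi$ of edges in a bead satisfies $\E[\xi\wedge t]\le C\sqrt t$, and therefore
\[
\P(|A_j|-|A_1|>t)\le j\,\E[\xi\wedge t]/t\le Cj/\sqrt t .
\]
Take $j=2^i$ and $t=\lceil\eps j^2(\log j)^3\rceil$, with a small fixed $\eps>0$. The bound is summable in $i$. The Borel--Cantelli lemma and the monotonicity of $|A_j|$ finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}
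Only the lower bound remains. Apply \eqref{eq:green} to $A_j$ with $j=\lfloor T^{1/3}/\log T\rfloor$. Proposition~\ref{prop:chain} gives $\Gamma(T)\ge cT^{1/3}/\log T$ for large $T$. For $T=n(\log n)^7$ this is at least $cn^{1/3}(\log n)^{4/3}$, and $\Gamma(n)$ is of smaller order by \eqref{eq:upper}. So \eqref{eq:tauber} yields $p(2n)\ge cn^{-2/3}(\log n)^{-17/3}$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:nospec}}
Let $\Phi'$ be the set of even $\ph\in\Phi$ with $v>0$. It is an open subset of a compact metric space, so Baire's theorem applies to it. Every $\ph$ is a limit of degree sequences, so Theorem~\ref{thm:degrees} and a diagonal argument show that the law of $M_\ph$ depends continuously on $\ph$. Since $p(2n)$ is determined by a finite ball, the following subsets of $\Phi'$ are open for each $j\ge1$:
\begin{align*}
O_j&=\big\{\ph:\ \P\big(p(2n)>n^{-2/3-1/j}\big)>1-2^{-j}\text{ for some }n\ge j\big\},\\
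O_j'&=\big\{\ph:\ \P\big(p(2n)<n^{-4/5+1/j}\big)>1-2^{-j}\text{ for some }n\ge j\big\}.
\end{align*}
By Theorem~\ref{thm:spec}, $O_j$ contains all $\ph$ with $\gamma>0$. These are dense, as one sees by multiplying $\ph$ by $1-\eps$. By \eqref{eq:bounded}, $O_j'$ contains all finitely supported $\ph$ with $\gamma=0$. These are also dense: truncate $\ph$ and put the missing part of $\sum_kk\ph_k$ on one large even degree.

So some $\ph$ lies in all the $O_j$ and $O_j'$. By the Borel--Cantelli lemma and the upper bound in Theorem~\ref{thm:spec}, the map $M_\ph$ has the two stated properties. The lower bound in that theorem then forces $\gamma=0$.

Finally put $q_{2j}=\ph_{2j}v^{j-1}/\binom{2j-1}{j}$. For $t=1$, equation \eqref{eq:RS} becomes $vR=v+\sum_j\ph_{2j}(vR)^j$. Its right side is strictly convex, and tangent to the left side at $R=1/v$. Thus $t=1$ is maximal and $\kappa=1$. The law $\hat\pi$ of Section~\ref{ss:weights} gives mass $\ph_{2j}$ to degree $2j$, so the local limit for these weights is $M_\ph$. \qed

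\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:bfs}]
Suppose a spanning tree has the stated property. The heights of adjacent vertices then differ by at most one, so the height is the graph distance from $o$. Let $y$ have height $h+1$. Every non-tree edge from $y$ to height $h$ has its opening bracket at $y$. So its lower half-edge comes after the letter $\up$ leading to $y$. Thus the parent edge of $y$ is given by the first half-edge at height $h$ which leads to $y$. The order of the half-edges at height $h$ depends only on the map and on the tree up to height $h$. By induction on $h$ the tree is unique.

Conversely, this rule defines a spanning tree whose heights are the distances from $o$. Consider a non-tree edge from $y$, at height $h+1$, to height $h$. Its lower half-edge comes after the $\up$ leading to $y$. Being at height $h$, it also comes after the matching $\dn$, and hence after all half-edges at $y$. So the height changes by $-1$ between its brackets. All other non-tree edges join vertices of equal height.
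\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
The sum $\sum_ie(\om^i)$ has the parity of $\sum_ik_i$, so it is even. If it is positive, some pattern has $e\ge1$. If that pattern has two zeros, replace them by $+$ and $-$. Otherwise it has type $-$ and one zero, which we replace by $+$. Either change lowers the sum by $2$.

If the sum is negative then, since $\sum_i(k_i-2)=2V-4\ge0$, some pattern has $e(\om^i)<k_i-2$. It contains both a $+$ and a $-$, and replacing them by zeros raises the sum by $2$. Repeating these steps gives a balanced assignment.

Suppose it is not proper. If some pattern of type $0$ has at least two zeros, replace one of them by $-$. This preserves $e$ and makes the assignment proper. Otherwise all patterns have $e\le0$, and hence $e=0$. Then all degrees are even and each pattern of type $0$ has exactly one zero. Replacing these zeros by $-$ gives a balanced assignment with $Y=0$.

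A proper assignment arises from a tree, so $\cT(f)$ is non-empty. By Lemma~\ref{lem:compare}, so is $\cM(f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Let $s=1-1/T$, let $P$ be the transition operator on $\ell^2(\deg)$, and let $\cE(h)$ be the sum over edges $xy$ of $(h(x)-h(y))^2$. The Cauchy--Schwarz inequality for the form $\langle h,(I-sP)h\rangle$ gives
\[
\frac1{\Gamma(T)}=\min_{h(o)=1}\Big\{s\,\cE(h)+\frac1T\sum_x\deg(x)h(x)^2\Big\}.
\]
If $h\ge1/2$ on $U$, the second term is at least $\deg(U)/4T$. Otherwise $h$ drops by $1/2$ along a path of length at most $\rho$, and $s\,\cE(h)\ge1/(8\rho)$. This proves the first bound in \eqref{eq:green}. For the second, take the voltage which is $1$ at $o$, and $0$ at $z$ and outside $A$.

By the spectral theorem, $p(j)\le p(2n)$ whenever $j\ge2n$. Also $(1-1/n)^{2n}\ge1/16$ for $n\ge2$. Hence
\[
n\,p(2n)\le\sum_{j\le2n}p(j)\le16\deg(o)\Gamma(n),\qquad
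\deg(o)\Gamma(T)\le\sum_{j\le2n}p(j)+T\,p(2n),
\]
which gives \eqref{eq:tauber}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABA} L.~Addario-Berry and M.~Albenque, {\it Convergence of non-bipartite maps via symmetrization of labeled trees.} Ann. H. Lebesgue \textbf{4} (2021), 653--683.

\bibitem{Aldous} D.~Aldous, {\it Asymptotic fringe distributions for general families of random trees.} Ann. Appl. Probab. \textbf{1} (1991), 228--266.

\bibitem{AS} O.~Angel and O.~Schramm, {\it Uniform infinite planar triangulations.} Comm. Math. Phys. \textbf{241} (2003), 191--213.

\bibitem{Archer} E.~Archer, {\it Random walks on decorated Galton--Watson trees.} arXiv:2011.07266.

\bibitem{BR} E.~Baur and L.~Richier, {\it Uniform infinite half-planar quadrangulations with skewness.} arXiv:1612.08572.

\bibitem{BenSch} I.~Benjamini and O.~Schramm, {\it Recurrence of distributional limits of finite planar graphs.} Electron. J. Probab. \textbf{6} (2001), no.~23.

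\bibitem{Bernardi} O.~Bernardi, {\it Bijective counting of tree-rooted maps and shuffles of parenthesis systems.} Electron. J. Combin. \textbf{14} (2007), R9.

\bibitem{BS} J.~E.~Bj\"ornberg and S.~\"O.~Stef\'ansson, {\it Recurrence of bipartite planar maps.} Electron. J. Probab. \textbf{19} (2014), no.~31. arXiv:1311.0178.

\bibitem{BDG02} J.~Bouttier, P.~Di Francesco and E.~Guitter, {\it Census of planar maps: from the one-matrix model solution to a combinatorial proof.} Nuclear Phys. B \textbf{645} (2002), 477--499.

\bibitem{BDG04} J.~Bouttier, P.~Di Francesco and E.~Guitter, {\it Planar maps as labeled mobiles.} Electron. J. Combin. \textbf{11} (2004), R69.

\bibitem{BG} J.~Bouttier and E.~Guitter, {\it Planar maps and continued fractions.} Comm. Math. Phys. \textbf{309} (2012), 623--662.

\bibitem{Budd} T.~Budd, {\it The peeling process of infinite Boltzmann planar maps.} Electron. J. Combin. \textbf{23} (2016). arXiv:1506.01590.

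\bibitem{Budzinski} T.~Budzinski, {\it Local limits of random bipartite maps in high genus: the general case.} arXiv:2403.04524.

\bibitem{BL} T.~Budzinski and B.~Louf, {\it Local limits of bipartite maps with prescribed face degrees in high genus.} Ann. Probab. \textbf{50} (2022), 1059--1126.

\bibitem{Chen} L.~Chen, {\it Basic properties of the infinite critical-FK random map.} arXiv:1502.01013.

\bibitem{GGN} O.~Gurel-Gurevich and A.~Nachmias, {\it Recurrence of planar graph limits.} Ann. of Math. \textbf{177} (2013), 761--781.

\bibitem{GM} E.~Gwynne and J.~Miller, {\it Random walk on random planar maps: spectral dimension, resistance, and displacement.} arXiv:1711.00836.

\bibitem{Hoeffding} W.~Hoeffding, {\it Probability inequalities for sums of bounded random variables.} J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Janson} S.~Janson, {\it Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation.} Probab. Surv. \textbf{9} (2012), 103--252.

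\bibitem{Krikun} M.~Krikun, {\it Local structure of random quadrangulations.} arXiv:math/0512304.

\bibitem{KM} T.~Kumagai and J.~Misumi, {\it Heat kernel estimates for strongly recurrent random walk on random media.} J. Theoret. Probab. \textbf{21} (2008), 910--935.

\bibitem{Lee} J.~R.~Lee, {\it Conformal growth rates and spectral geometry on distributional limits of graphs.} arXiv:1701.01598.

\bibitem{MM} J.-F.~Marckert and G.~Miermont, {\it Invariance principles for random bipartite planar maps.} Ann. Probab. \textbf{35} (2007), 1642--1705.

\bibitem{Miermont} G.~Miermont, {\it An invariance principle for random planar maps.} DMTCS Proceedings AG (2006), 39--58.

\bibitem{Mullin} R.~C.~Mullin, {\it On the enumeration of tree-rooted maps.} Canad. J. Math. \textbf{19} (1967), 174--183.

\bibitem{Richier} L.~Richier, {\it Limits of the boundary of random planar maps.} arXiv:1704.01950.

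\bibitem{Schaeffer} G.~Schaeffer, {\it Bijective census and random generation of Eulerian planar maps with prescribed vertex degrees.} Electron. J. Combin. \textbf{4} (1997), R20.

\bibitem{Sheffield} S.~Sheffield, {\it Quantum gravity and inventory accumulation.} Ann. Probab. \textbf{44} (2016), 3804--3848.

\bibitem{Stephenson} R.~Stephenson, {\it Local convergence of large critical multi-type Galton--Watson trees and applications to random maps.} J. Theoret. Probab. \textbf{31} (2018), 159--205.

\bibitem{StuflerR} B.~Stufler, {\it Local limits of large Galton--Watson trees rerooted at a random vertex.} arXiv:1611.01048.

\bibitem{StuflerQ} B.~Stufler, {\it Quenched local convergence of Boltzmann planar maps.} arXiv:2102.11632.

\end{thebibliography}

\end{document}
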